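\documentclass[prl,amsmath,amssymb,reprint,nofootinbib,floatfix]{revtex4-1}
\usepackage{hyperref}
\usepackage{tikz}
\newcommand{\e}{{\rm e}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}
\title{Convergence of continuum coherent state path integrals through contour deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coherent state path integral with the unmodified continuum action, taken over smooth loops with Matsubara index up to $M$, is proved to converge to the exact partition function when the Hamiltonian enters through its Weyl symbol. The result is nonperturbative and covers all confining hypoelliptic polynomial Hamiltonians, of any degree $d$ and with or without particle number conservation. The error is $O(M^{-1}\log^d M)$, which is optimal up to the logarithm. The proof moves the integral onto a contour in complexified loop space where the Berry phase defines a {\it countably additive complex measure of finite variation}, the same for all Hamiltonians. There the cutoff can be removed inside an absolutely convergent integral. We obtain the polar form of repulsive Bose-Hubbard models, and path integrals for arbitrary spin systems and for bosons at fixed particle number, the last two also in real time.
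\end{abstract}
\maketitle

Most calculations with coherent state path integrals start from a continuum action. The fields are expanded in Matsubara modes, differentiated, and rewritten in terms of density and phase as if they were smooth. The derivation of the path integral, on the other hand, produces a time-sliced expression in which none of these operations is available. Whether the continuum expression is itself correct for an interacting system is therefore a question about the object that is used in practice.

Wilson and Galitski (WG) showed that the usual continuum manipulations give a wrong spectrum for one Bose-Hubbard site and for a single spin \cite{WG}. Bruckmann and Urbina (BU) traced this to the assumption of continuous paths. Using dual variables, they derived a polar action with a new, Laguerre, symbol \cite{BU}. Their continuum integral stands for a particular time slicing, and the limit of many slices is taken without error bounds. A second line of work selects the Weyl symbol. It goes back to Berezin's study of finite-dimensional approximations \cite{Berezin} and was taken up for Bose-Hubbard models in \cite{Kordas}; see also \cite{Rancon}. Recently Urba\'nski argued, by a renormalization in frequency space, that the Weyl symbol is correct for every polynomial Hamiltonian \cite{Urbanski}. That derivation is formal, since it starts from a sliced formula obtained by dropping unestimated remainders. The rigorous constructions known to us keep the time slices \cite{BFKT,Salmhofer}, add a kinetic term that is removed by sending a diffusion constant to infinity \cite{DK,BLW}, or treat bounded perturbations of quadratic Hamiltonians \cite{AGM}.

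The difficulty is that the Berry phase only oscillates. For real paths the absolute value of the integrand gives no bound that is uniform in the number of modes. Rotating every mode to its steepest descent line turns the Berry phase into a Gaussian probability measure. But the Hamiltonian is then evaluated at complex fields, where it is unbounded below.

Our aim is to prove that the bare continuum action gives the exact partition function, with a bound on the error. We follow the steepest descent line only for small fields, separately in each time-frequency cell. This keeps the measure finite and the Hamiltonian stable. To our knowledge, neither the convergence theorem nor the measure has been obtained before. Several ingredients are borrowed. Complex integration cycles for phase space path integrals were proposed by Witten \cite{Witten}, and complex shifts of small fields are used in \cite{BFKT}. Phase cells \cite{GJ} and Nelson's stability argument \cite{Nelson,Simon} come from constructive field theory. The Moyal product as a correlator of a pinned path is known as a formal series \cite{CF}.

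Consider $L$ bosonic modes with classical amplitudes $z_l=(q_l+ip_l)/\sqrt2$, and write $x=(q,p)\in\mathbb R^{2L}$. For a polynomial $U(x)$, let $\hat U$ be the symmetrically (Weyl) ordered operator. Time is measured in units of $\beta$, so the thermal case is $U=\beta H$. We integrate over the {\it smooth loops} $z(\tau)=\sum_{|n|\le M}z_n\e^{2\pi in\tau}$:
\begin{align}
{\cal Z}_M[U]&=\int\! D_Mz\;\e^{-\int_0^1d\tau\,[z^*\cdot\dot z+U(x(\tau))]},\label{ZM}\\
D_Mz&=\prod_{l=1}^L\Big[\frac{d^2z_{l,0}}{\pi}\prod_{0<|n|\le M}2|n|\,d^2z_{l,n}\Big].\nonumber
\end{align}
The normalization does not depend on $U$. (BU use the opposite sign of the Berry phase, which amounts to $\tau\to-\tau$.) Throughout, $\ell_M=1+\log M$, and $c,C$ denote positive constants that may change from line to line.

{\it Theorem.} Let $U$ be a complex polynomial of degree $d$ with the following two properties.

(A) For some $\delta\in(0,\frac12]$, $\kappa\ge1$ and all $\xi,\eta\in\mathbb R^{2L}$,
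\begin{equation}
\re U(\xi+i\eta)\ge c|\xi|^\delta-C(1+|\eta|)^\kappa.\label{A}
\end{equation}

(B) $\hat U$ has an orthonormal basis of Schwartz eigenfunctions $\psi_n$, with eigenvalues $E_n$.

\noindent Then $\e^{-\hat U}=\sum_n\e^{-E_n}|\psi_n\rangle\langle\psi_n|$ is trace class, the integral \eqref{ZM} converges absolutely, and
\begin{equation}
\big|{\cal Z}_M[U]-\Tr\e^{-\hat U}\big|\le C\,\frac{\ell_M^{\,d}}{M}\qquad(M\ge1).\label{main}
\end{equation}
The constant depends only on $L$, $d$, the constants in (A) and a bound on the coefficients of $U$. Moreover, $\Tr\e^{-\hat U}$ equals the absolutely convergent integral \eqref{nocutoff} below, which has no cutoff and whose measure is independent of $U$.

Both properties hold for $U=\beta H$ with $\re\beta>0$ whenever $H$ is {\it confining and hypoelliptic}. By this we mean that $H$ is real and nonconstant and that, for some $\varrho\in(0,1]$, all multi-indices $\gamma$ and all large $|x|$,
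\begin{equation}
H(x)>0,\qquad|\partial^\gamma H(x)|\le C\,H(x)\,|x|^{-\varrho|\gamma|}.\label{hypo}
\end{equation}
This is checked in the Supplement. The class contains every real polynomial whose highest-degree part is positive definite, whatever its lower terms, and also symbols such as $p^2+q^4$. It includes the nonlinear Hamiltonians $(\hat b^\dagger)^k\hat b^k$ of BU for all $k\ge1$. Their Weyl symbols are the Laguerre polynomials $k!\,(-\frac12)^k\,{\rm L}_k(2|z|^2)$.

Two examples show the limits of such a theorem. For $U=\lambda|z|^2$ with $\lambda>0$,
\begin{equation}
{\cal Z}_M=\frac1\lambda\prod_{n=1}^M\Big(1+\frac{\lambda^2}{4\pi^2n^2}\Big)^{-1}
=\frac{1+\frac{\lambda^2}{4\pi^2M}+O(M^{-2})}{2\sinh(\lambda/2)},\nonumber
\end{equation}
so the power of $M$ in \eqref{main} cannot be improved. Second, $\hat H=\hat n_1+\hat n_2+4\hat n_1\hat n_2$ has a finite partition function, but its Weyl symbol is $4|z_1|^2|z_2|^2-|z_1|^2-|z_2|^2$. On the open set of loops with $\max_\tau|z_2|^2<\frac14$, the modulus of the integrand grows with $z_1$. Thus \eqref{ZM} diverges for every $M$, and some stability condition is indispensable.

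The proof begins with a change to {\it cell variables}. For $\sigma=\pm1$ and $2^j\le n<2^{j+1}$, $j\ge0$, write
\begin{equation}
z_{l,\sigma n}=\sum_{k=0}^{2^j-1}\frac{\e^{-2\pi i\sigma nk/2^j}}{\sqrt{2\pi n\,2^j}}\;\frac{y_{l\sigma jk1}+iy_{l\sigma jk2}}{\sqrt2}.\label{cells}
\end{equation}
Apart from the rescaling by $\sqrt{2\pi n}$, this is a unitary Fourier transform within each dyadic block. We collect the labels of the real variables $y$ into one index $\alpha$; block $j$ has $4L\,2^j$ of them. The Berry phase becomes $\frac i2\sum_\alpha\sigma_\alpha y_\alpha^2$, and the measure becomes $\prod_\alpha dy_\alpha/\sqrt{2\pi}$.

Fix $T\in[0,1)$ and use as zero mode the average $x$ of the loop over $[T,1]$. This is a shift with unit Jacobian, and $T=0$ is the usual choice. The loop then reads
\begin{equation}
x(\tau)=x+Y_M(\tau),\qquad Y_M(\tau)=\sum_\alpha y_\alpha e^M_\alpha(\tau),
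\end{equation}
with real vectors $e_\alpha^M(\tau)$ that vanish for $2^j>M$. In the Supplement we show that
\begin{align}
\textstyle\sum_\alpha|e_\alpha^M(\tau)|&\le C\ell_M^2,\label{local}\\
\textstyle\sum_\alpha(-i\sigma_\alpha)\,e^M_\alpha(\tau)\,e^{M'}_\alpha(s)^{\sf T}&=iK_{\min(M,M')}(\tau,s)\,\Omega,\label{prop}
\end{align}
where $\Omega=\big(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\big)$ is the symplectic matrix. The kernels $K_M$ are uniformly bounded and satisfy
\begin{equation}
K_M(\tau,\tau)=0,\qquad K_M(\tau,s)\to\tfrac12\,{\rm sgn}(\tau-s),\label{K}
\end{equation}
the limit holding for $\tau,s\in(0,T)$. The vanishing at equal times is what selects Weyl ordering.

Let $\Phi$ be an entire function of finitely many $y_\alpha$ that is polynomially bounded on every strip $|\im y|\le{\rm const}$. Its Fresnel average is
\begin{equation}
\langle\Phi\rangle=\lim_{\epsilon\downarrow0}\int\prod_\alpha\frac{\e^{i\sigma_\alpha\pi/4}dy_\alpha}{\sqrt{2\pi}}\,\e^{-(i\sigma_\alpha/2+\epsilon)y_\alpha^2}\,\Phi(y).\label{fresnel}
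\end{equation}
For $t\in[0,1]$ and a bounded background path $a(\tau)\in\mathbb C^{2L}$, put
\begin{align}
V_{M,t}[a]&=\int_0^t\!d\tau\,U\big(a(\tau)+Y_M(\tau)\big),\nonumber\\
F_{M,t}[a]&=\big\langle\e^{-V_{M,t}[a]}\big\rangle.
\end{align}
By (A), the exponential is bounded on strips. We write $F_{M,t}(x)$ when $a\equiv x$ is constant.

Let ${\cal Z}_M(t)$ be the integral \eqref{ZM} with $U$ acting only during $[0,t]$, where $t>0$. On the finite-dimensional space of loops, $\int_0^t|x(\tau)|^\delta d\tau$ is homogeneous and vanishes only at zero. By (A), ${\cal Z}_M(t)$ therefore converges absolutely. The modes $n>M$ of an incomplete last block factor out of \eqref{fresnel} and give $1$, and the phases $\e^{\pm i\pi/4}$ cancel in pairs. Hence, for every $T$,
\begin{equation}
{\cal Z}_M(t)=\int\!\frac{dx}{(2\pi)^L}\,F_{M,t}(x).\label{ZF}
\end{equation}

\begin{figure}[t]
\begin{tikzpicture}[scale=0.9]
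\draw[->] (-3.6,0)--(3.6,0) node[above left] {$\re y$};
\draw[->] (0,-1.7)--(0,1.7) node[below right] {$\im y$};
\draw[dashed,red,thick] (-1.6,1.6)--(1.6,-1.6);
\draw[very thick,blue,->] (-3.4,0.9)--(-0.9,0.9)--(0.9,-0.9)--(3.4,-0.9);
\node at (2.5,-1.25) {$-A/\sqrt2$};
\end{tikzpicture}
\caption{The contour \eqref{contour} for $\sigma=+1$ (solid). It leaves the steepest descent line (dashed) at $|y|=A$, so its imaginary part stays bounded.}
\label{fig}
\end{figure}

The central step is the choice of {\it contour}, shown in Fig.~\ref{fig}. For a variable in block $j$ let $A_\alpha=j+1$, and parametrize, with the index $\alpha$ suppressed,
\begin{equation}
y(g)=\begin{cases}\e^{-i\sigma\pi/4}\,g,&|g|\le A,\\[2pt]
{\rm sgn}(g)\,(g^2/A-i\sigma A)/\sqrt2,&|g|>A.\end{cases}\label{contour}
\end{equation}
On both pieces $\re(i\sigma y^2)=g^2$ and $|\im y|\le A$. The Fresnel factor thus becomes the standard Gaussian density of $g$ times
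\begin{equation}
w(g)=\e^{i\sigma\pi/4}\,y'(g)\,\e^{(g^2-i\sigma y(g)^2)/2}.
\end{equation}
Here $w=1$ for $|g|<A$, and $|w|=\sqrt2\,|g|/A\ge1$ for $|g|>A$.

Let $\mathbb P$ be the law of independent standard Gaussians $g_\alpha$, with expectation $\EE$ and $L^r$ norms $\|\cdot\|_r$. Since $\sum_j2^j\e^{-c(j+1)^2}<\infty$ for every $c>0$, almost surely only finitely many $|g_\alpha|$ exceed $A_\alpha$. The product $W=\prod_\alpha w_\alpha(g_\alpha)$ is therefore well defined, and for all $r<\infty$
\begin{equation}
\EE|W|^r\le\exp\sum_\alpha\EE\big[(\sqrt2|g_\alpha|)^r;\,|g_\alpha|>A_\alpha\big]<\infty.\label{W}
\end{equation}
So $d\nu=W\,d\mathbb P$ is a complex measure of finite variation. Cameron's obstruction to such measures \cite{Cameron} concerns real paths and does not apply.

For $\epsilon>0$, Cauchy's theorem moves each variable in \eqref{fresnel} to its contour. There $|\e^{-\epsilon y^2}|\le\e^{\epsilon A^2}$, so $\epsilon\downarrow0$ can be taken by dominated convergence. In particular $\EE w_\alpha=1$. The partial products are dominated by $|W|$, so the variables on which $\Phi$ does not depend integrate to $1$, and
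\begin{equation}
\langle\Phi\rangle=\EE\big[W\,\Phi(y(g))\big].\label{deform}
\end{equation}
Integration by parts in \eqref{fresnel} also gives
\begin{equation}
\langle y_\alpha\Phi\rangle=-i\sigma_\alpha\langle\partial_\alpha\Phi\rangle,\label{ibp}
\end{equation}
which identifies \eqref{prop} as the propagator.

We need {\it four estimates} on the contour, all proved in the Supplement. Fix $T$ and $B$. Let $x$ be real, put $R=2+|x|$, and let the backgrounds obey $|a(\tau)-x|,|a'(\tau)-x|\le B$. Then for $r\ge2$, $M'\ge M\ge1$ and $0\le t\le t'\le1$,
\begin{align}
\|V_{M',t}[a]-V_{M,t}[a]\|_r&\le Cr^{2d}R^d\,(\ell_M^d/M)^{1/2},\label{E1}\\
\|V_{M,t'}[a]-V_{M,t}[a]\|_r&\le Cr^{2d}R^d\,(t'-t)^{3/4},\label{E2}\\
\|V_{M,t}[a]-V_{M,t}[a']\|_r&\le Cr^{2d}R^d\,\|a-a'\|_{L^{4/3}[0,t]},\label{E3}\\
\|\e^{-V_{M,t}[a]}\|_r&\le C_r\,\e^{-ct|x|^\delta}.\label{E4}
\end{align}
The constants do not depend on $M,M',t,t',x,a,a'$. We combine these bounds with \eqref{W}, H\"older's inequality and the elementary inequalities
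\begin{align}
|\e^{-v'}-\e^{-v}|&\le|v'-v|\,\big(|\e^{-v}|+|\e^{-v'}|\big),\label{T1}\\
|\e^{-v'}-(1+v-v')\e^{-v}|&\le|v'-v|^2\big(|\e^{-v}|+|\e^{-v'}|\big).\label{T2}
\end{align}

We can now {\it remove the cutoff}. By \eqref{E1}, $V_{M,t}[a]$ converges in every $L^r$ to a limit $V_t[a]$. By \eqref{E4} and \eqref{T1}, so does its exponential. To obtain the rate, note that
\begin{equation}
\big\langle(V_{M',t}-V_{M,t})\,\e^{-V_{M,t}}\big\rangle=0.\label{mart}
\end{equation}
Indeed, after Taylor expansion every term of $V_{M',t}-V_{M,t}$ contains a component of $Y_{M'}(\tau)-Y_M(\tau)$. By \eqref{prop} this factor has no contraction with $Y_M$ at any time, and by \eqref{K} none with $Y_{M'}$ at the same time. So \eqref{ibp} gives zero. Only the quadratic remainder \eqref{T2} is left, and letting $M'\to\infty$ we find
\begin{equation}
\big|F_t[a]-F_{M,t}[a]\big|\le CR^{2d}\,\e^{-ct|x|^\delta}\,\ell_M^d/M,\label{rate}
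\end{equation}
where $F_t[a]=\EE[W\e^{-V_t[a]}]$. Integrating over $x$ shows that ${\cal Z}_M(t)$ converges, at the rate claimed in \eqref{main}, to
\begin{equation}
{\cal Z}(t)=\int\!\frac{dx}{(2\pi)^L}\int\!d\nu\;\e^{-V_t[x]}.\label{nocutoff}
\end{equation}
Here $V_t[x]$ is a polynomial in $x$ with random coefficients. The double integral converges absolutely by \eqref{W} and \eqref{E4}. Its value is independent of $T$ by \eqref{ZF}, and it is continuous in $t\in(0,1]$ by \eqref{E2}.

It remains to {\it identify the limit}, that is, to show ${\cal Z}(1)=\Tr\e^{-\hat U}$. Take $0\le t<T<1$. The functions $F_{M,t}(x)$ are entire in $x$, and by \eqref{E4} they are bounded by $C\e^{-ct|\re x|^\delta}$ for $|\im x|\le1$. The same holds for their locally uniform limit $F_t(x)$. By Cauchy's estimates all derivatives of $F_t$ are bounded uniformly in $t$, and $F_t$ is a Schwartz function for $t>0$. Clearly $F_0=1$.

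Let $t<s<T$. Applying \eqref{ibp} to a factor $Y_M(s)$ differentiates the background in the direction given by \eqref{prop}. The factors $Y_M(s)$ have no contractions among themselves, so
\begin{align}
&\big\langle U(x+Y_M(s))\,\e^{-V_{M,t}[x]}\big\rangle\label{ward}\\
&\quad=\sum_\gamma\frac{\partial^\gamma U(x)}{\gamma!}\,\partial_u^\gamma F_{M,t}\big[x+iK_M(\cdot,s)\,\Omega u\big]\Big|_{u=0}.\nonumber
\end{align}
By \eqref{K}, $K_M(\cdot,s)\to-\frac12$ boundedly on $(0,t)$. The functions of $u$ in \eqref{ward} are entire. By \eqref{E3}, \eqref{E4} and \eqref{rate} they converge to $F_t(x-\frac i2\Omega u)$ for complex $|u|\le1$, and they are bounded there uniformly in $M$ and $s$. Their derivatives at $u=0$ therefore converge too, and \eqref{ward} tends boundedly to
\begin{equation}
\sum_\gamma\frac{\partial^\gamma U(x)}{\gamma!}\,\partial_u^\gamma F_t\big(x-\tfrac i2\Omega u\big)\Big|_{u=0}=(U\star F_t)(x).
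\end{equation}
This finite sum is the Moyal product, the Weyl symbol of $\hat U\hat F_t$ \cite{Folland}.

Now apply \eqref{T2} with $v=V_{M,t}[x]$ and $v'=V_{M,t+\epsilon}[x]$. The linear term is the integral of \eqref{ward} over $s\in(t,t+\epsilon)$, and the remainder is controlled by \eqref{E2} and \eqref{E4}. In the limit $M\to\infty$,
\begin{equation}
F_{t+\epsilon}(x)-F_t(x)=-\epsilon\,(U\star F_t)(x)+O(\epsilon^{3/2}R^{2d}),\label{heat}
\end{equation}
uniformly for $0\le t<t+\epsilon<T$.

For a Schwartz function $\phi$, the matrix element $f(t)=\langle\psi_n|\hat F_t|\phi\rangle$ is the integral of $F_t$ against a Schwartz (Wigner) function. By \eqref{heat} it is continuous and has the right derivative $-\langle\psi_n|\hat U\hat F_t|\phi\rangle$. Property (B) implies $\hat U^\dagger\psi_n=E_n^*\psi_n$, so this derivative is $-E_nf(t)$. Hence $f(t)=\e^{-tE_n}\langle\psi_n|\phi\rangle$, which means $\hat F_t=\e^{-t\hat U}$.

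An operator with a Schwartz Weyl symbol is trace class, and its trace is the integral of the symbol against $dx/(2\pi)^L$ \cite{Shubin}. Thus ${\cal Z}(t)=\sum_n\e^{-tE_n}$, with absolute convergence, for all $t\in(0,T)$ and hence for all $t\in(0,1)$. In particular only finitely many $\re E_n$ are negative. Letting $t\uparrow1$ by dominated convergence completes the proof of the theorem.

None of the estimates uses that $U$ is the same at all times. Suppose it equals $U_1,\dots,U_k$ on consecutive intervals of lengths $t_1,\dots,t_k$, each polynomial obeying (A) and (B). Then \eqref{heat} holds on each interval with its own generator, and the same argument gives the limit $\Tr(\e^{-t_k\hat U_k}\cdots\e^{-t_1\hat U_1})$. Piecewise constant sources and quenches are therefore included.

{\it At this point} we have (i) a convergence proof, with rate, for the integral over smooth loops, (ii) a representation without cutoff by a fixed complex measure, and (iii) the Weyl symbol of the full propagator $\e^{-t\hat U}$ as an integral against this measure.

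Consider in particular the {\it Bose-Hubbard model} on any finite graph. It has on-site repulsion $\frac\lambda2\hat n_l(\hat n_l-1)$ with $\lambda>0$, chemical potential $\mu$ and real symmetric hopping $J_{ll'}$. With $z_l=\sqrt{\rho_l}\,\e^{i\varphi_l}$ its Weyl symbol is
\begin{align}
H={}&\sum_l\Big[\frac\lambda2\Big(\rho_l^2-2\rho_l+\frac12\Big)-\mu\Big(\rho_l-\frac12\Big)\Big]\nonumber\\
&-\sum_{l\ne l'}J_{ll'}\sqrt{\rho_l\rho_{l'}}\,\cos(\varphi_l-\varphi_{l'}).
\end{align}
The quartic part is positive definite, so the theorem applies for all $\mu$ and $J$. For almost every loop in \eqref{ZM} no component $z_l(\tau)$ has a zero. Then $\rho$ and $\varphi$ are smooth, the chain rule is exact, and
\begin{equation}
\Tr\e^{-\beta\hat H}=\lim_{M\to\infty}\int\!D_Mz\;\e^{-\int_0^1d\tau\,[i\rho\cdot\dot\varphi+\beta H(\rho,\varphi)]}.\label{polar}
\end{equation}
The ordinary polar action, with its square-root hopping term, is thus exact.

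This is consistent with WG and BU, because they use a different measure. Their integration over $\varphi$ as a Lagrange multiplier presupposes the flat measure $D\rho\,D\varphi$, and the image of $D_Mz$ in polar variables is not flat. Changing only the ordering does not remove the difference. For example, $(\hat n+\frac12)^3$ has the Weyl symbol $\rho^3-\frac54\rho$. This is correct in \eqref{polar}, yet it reproduces the spectrum neither at $\rho=n$ nor at $\rho=n+\frac12$, even up to a constant. Smooth approximating paths are therefore no obstacle, provided that the symbol and the measure belong together.

We turn to {\it spin systems and fixed particle number}, where no stability assumption on the Hamiltonian is needed. Divide the modes into groups $s$ with number operators $\hat N_s$. Let $\hat H$ be any Hermitian polynomial that commutes with all $\hat N_s$, and prescribe integers $N_s\ge0$. Choose $k\ge1$ with $4k>\deg H$, and for $\theta_s\in[0,2\pi]$ let $U_\theta$ be the Weyl symbol of
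\begin{equation}
\hat U_\theta=\beta\hat H+\sum_s\big[(\hat N_s-N_s)^{2k}+i\theta_s(\hat N_s-N_s)\big].
\end{equation}

{\it Corollary.} For every complex $\beta$,
\begin{equation}
{\rm Tr}_{\{\hat N_s=N_s\}}\,\e^{-\beta\hat H}=\int\!\prod_s\frac{d\theta_s}{2\pi}\,{\cal Z}_M[U_\theta]+O\Big(\frac{\ell_M^{4k}}{M}\Big).\label{spin}
\end{equation}

To prove this, note that the highest-degree part of $U_\theta$ is $\sum_s(\sum_{l\in s}|z_l|^2)^{2k}$, which is real and positive definite. Every other term in the expansion of $U_\theta(\xi+i\eta)$ is at most $C|\xi|^m(1+|\eta|)^{4k-m}$ with $m<4k$. Young's inequality then gives (A), uniformly in $\theta$. The joint eigenspaces of the $\hat N_s$ are finite-dimensional and spanned by Hermite functions, and diagonalizing $\hat H$ in each gives (B). So \eqref{main} holds uniformly in $\theta$. In the absolutely convergent sum $\Tr\e^{-\hat U_\theta}$, the $\theta$ integrals select the sector $\hat N_s=N_s$, where the added terms vanish. This is \eqref{spin}.

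With a single group, \eqref{spin} is the canonical ensemble of any number-conserving polynomial Hamiltonian. This includes attractive interactions and the divergent example given above. With two Schwinger bosons per site and $N_s=2S_s$, as in BU, it covers any finite system of spins $S_s$ with arbitrary couplings. The operator $\hat S_z^2$ studied by WG enters as $\frac14(\rho_1-\rho_2)^2-\frac18$, and $\hat S_x$ as $\sqrt{\rho_1\rho_2}\cos(\varphi_1-\varphi_2)$. Since $\beta$ may be imaginary, \eqref{spin} also gives traces of the {\it real-time} evolution for these systems.

{\it Outlook}. The continuum action that underlies Matsubara perturbation theory and density-phase descriptions defines the exact quantum theory for the systems above. Three questions remain open here. Our constants grow with $L$, so the thermodynamic limit would require a cluster expansion in the cell variables. Real time without a conserved particle number is not covered, because (A) fails for purely imaginary $U$. Finally, we do not know whether the logarithm in \eqref{main} can be removed.

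\bigskip
\begin{center}{\bf Supplement}\end{center}

{\it Cell functions and kernels.} By \eqref{cells}, for $T=0$ the vector $e_\alpha^M(\tau)$ lies in the plane $(q_l,p_l)$. Read as the complex number $q_l+ip_l$, it equals $\phi$ or $i\phi$, where with $N=2^j$
\begin{equation}
\phi(\tau)=\frac1{\sqrt{2\pi N}}\sum_{N\le n<2N,\ n\le M}\frac{\e^{2\pi i\sigma n(\tau-k/N)}}{\sqrt n}.\nonumber
\end{equation}
Summation by parts gives
\begin{equation}
|\phi(\tau)|\le\min\big\{1,\ |N\sin\pi(\tau-k/N)|^{-1}\big\}.\nonumber
\end{equation}
The sum over $k$ is at most $C(j+1)$, and summing over $2^j\le M$ gives \eqref{local}. For $T>0$ one subtracts from $e^M_\alpha$ its average over $[T,1]$, which at most doubles this bound.

Let $\chi_n(\tau)$ be $\e^{2\pi in\tau}$ minus its average over $[T,1]$, and define real kernels by
\begin{equation}
G_M(\tau,s)+iK_M(\tau,s)=\sum_{n=1}^M\frac{\chi_n(\tau)\chi_n(s)^*}{\pi n}.\label{GK}
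\end{equation}
For two complex numbers $\phi,\phi'$, the pairs of vectors $(\phi,i\phi)$ and $(\phi',i\phi')$ contribute $\re(\phi\phi'^*)-\im(\phi\phi'^*)\,\Omega$ to the sum of outer products in their plane. The sum over $k$ forces equal frequencies. Summing over $\sigma$ with weight $-i\sigma$ gives \eqref{prop}, and with weight $1$ it gives
\begin{equation}
\textstyle\sum_\alpha e_\alpha^M(\tau)\,e_\alpha^{M'}(s)^{\sf T}=G_{\min(M,M')}(\tau,s)\,{\bf 1}.\label{G}
\end{equation}

The right side of \eqref{GK} is real at $\tau=s$, so $K_M(\tau,\tau)=0$. The sums $k_M(v)=\sum_{n\le M}\sin(2\pi nv)/(\pi n)$ are odd and uniformly bounded, and they tend to $\frac12{\rm sgn}\,v-v$ for $|v|<1$. With a bar denoting the average over $v\in[T,1]$,
\begin{equation}
K_M(\tau,s)=k_M(\tau-s)-\overline{k_M(\tau-v)}-\overline{k_M(v-s)}.\nonumber
\end{equation}
For $\tau,s\in(0,T)$ the last two terms together tend to $\tau-s$. This proves \eqref{K}.

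Let $v$ now be the distance of $\tau-s$ from the integers, and let $\Lambda(v)=1+|\log v|$. The averages subtracted in $\chi_n$ are $O(1/n)$. Summation by parts in \eqref{GK} therefore gives, for $M'\ge M$,
\begin{equation}
|G_M|\le C\Lambda(v),\quad|G_{M'}-G_M|\le C\min\Big\{\Lambda(v),\frac1{Mv}\Big\}.\nonumber
\end{equation}
Splitting the integral at $v=1/M$, we obtain for $k\le d$
\begin{equation}
\int_0^1\!\!\int_0^1d\tau\,ds\;\big|G_{M'}^k-G_M^k\big|\le C\ell_M^d/M.\label{Gint}
\end{equation}

{\it Polynomials on the contour.} Let $P$ be a polynomial of degree at most $d$ in finitely many $y_\alpha$. Denote by $P^0(g)$ its value on the straight contour $y_\alpha=\e^{-i\sigma_\alpha\pi/4}g_\alpha$. We claim that for $r\ge2$
\begin{equation}
\|P(y(g))\|_r\le Cr^{2d}\,\|P^0\|_2,\label{hyper}
\end{equation}
with $C$ independent of the number of variables.

Write $P(y(g))=P^0(g+h)$, where $h_\alpha=\e^{i\sigma_\alpha\pi/4}y_\alpha-g_\alpha$. By \eqref{contour}, $h_\alpha=0$ for $|g_\alpha|\le A_\alpha$, and $|h_\alpha|\le2g_\alpha^2$ otherwise. The Euclidean norm of $h$ is thus at most $2Q$, where $Q=\sum_\alpha g_\alpha^2\,1_{|g_\alpha|>A_\alpha}$. As in \eqref{W} one finds $\EE\,\e^{Q/4}<\infty$, so $\|Q\|_r\le Cr$. Taylor's formula and the Cauchy-Schwarz inequality give
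\begin{equation}
|P^0(g+h)|\le\sum_{k=0}^d|\nabla^kP^0(g)|\,(2Q)^k,\nonumber
\end{equation}
where $|\nabla^kP^0|$ is the Euclidean norm of the tensor of $k$-th derivatives.

Expansion in Hermite polynomials shows that $\EE|\nabla^kP^0|^2\le d^k\,\EE|P^0|^2$. Hypercontractivity states that $\|p\|_r\le(r-1)^{d/2}\|p\|_2$ for every real polynomial $p$ of degree at most $d$ in Gaussian variables \cite{Nelson,Simon}. By Minkowski's inequality it extends to Euclidean norms of vectors of such polynomials. H\"older's inequality with exponents $2r,2r$ now yields \eqref{hyper}.

{\it Proof of \eqref{E1}--\eqref{E3}.} Expand
\begin{equation}
V_{M,t}[a]=\sum_{|\gamma|\le d}\int_0^1\!d\tau\,b_\gamma(\tau)\,Y_M(\tau)^\gamma,\nonumber
\end{equation}
where $b_\gamma=1_{[0,t]}\,\partial^\gamma U(a)/\gamma!$ is bounded by $CR^d$. On the straight contour $Y_M$ becomes a complex Gaussian field $X_M$. Its covariance without complex conjugation is \eqref{prop}, which vanishes at equal times. Its covariance with conjugation is \eqref{G}. Wick's theorem therefore gives
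\begin{equation}
\EE\big[X_M(\tau)^\gamma\,(X_{M'}(s)^\gamma)^*\big]=\gamma!\;G_{\min(M,M')}(\tau,s)^{|\gamma|}.\nonumber
\end{equation}
It follows that
\begin{align}
\Big\|\int b\,(X_{M'}^\gamma-X_M^\gamma)\Big\|_2^2&\le C\sup|b|^2\;\ell_M^d/M,\nonumber\\
\Big\|\int b\,X_M^\gamma\Big\|_2^2&\le C\,\|b\|_{L^{4/3}}^2.\nonumber
\end{align}
The first line uses \eqref{Gint}. The second uses Young's convolution inequality and $\Lambda^d\in L^2$. Together with \eqref{hyper}, the first line gives \eqref{E1}. The second, applied to differences of the $b_\gamma$, gives \eqref{E2} and \eqref{E3}.

{\it Proof of \eqref{E4}.} We adapt Nelson's argument and drop $t$ and $a$ from the notation. For a cutoff $m$, let $g_*$ be the largest of the at most $8Lm$ numbers $|g_\alpha|$ with $2^j\le m$. On the contour $|\im y_\alpha|\le A_\alpha$ and $|y_\alpha|\le1+g_\alpha^2$. By \eqref{local},
\begin{equation}
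|\im Y_m|\le C\ell_m^3,\qquad|\re Y_m|\le C\ell_m^2(1+g_*^2).\nonumber
\end{equation}
The first bound is deterministic, and it is the reason for bending the contour. Since $|x+v|^\delta\ge|x|^\delta-1-|v|^{1/2}$, property (A) gives
\begin{equation}
\re V_m\ge t\,\big(c|x|^\delta-C\ell_m^{3\kappa}-C\ell_mg_*\big).\nonumber
\end{equation}
Using $\EE\,\e^{vg_*}\le16Lm\,\e^{v^2/2}$ for $v\ge0$, and Jensen's inequality for the power $t\le1$, we obtain
\begin{equation}
\|\e^{-V_m}\|_{2r}\le\exp\big[t\,(C_r\ell_m^{3\kappa}-c|x|^\delta)\big].\label{crude}
\end{equation}

On the other hand, \eqref{E1} implies $\|V_M-V_m\|_s\le Cs^{2d}R^dm^{-1/4}$ for $m\le M$ and $s\ge2$. Choose $s$ so that the right side equals $1/\e$. Chebyshev's inequality then gives
\begin{equation}
\mathbb P\big(|V_M-V_m|>1\big)\le\e^2\exp\big[-c\,(m/R^{4d})^{1/(8d)}\big].\label{tail}
\end{equation}
If this choice has $s<2$, the bound holds trivially.

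Put $m_i=\min\{M,\,2^i\lceil R^{4d}\rceil\}$ for $i\ge0$. Let ${\cal E}_i$ be the event that $i$ is the first index with $|V_M-V_{m_i}|\le1$. These events partition the probability space, because $m_i=M$ eventually. For $i\ge1$, the event ${\cal E}_i$ requires $|V_M-V_{m_{i-1}}|>1$ and hence $m_{i-1}<M$. So \eqref{tail} gives $\mathbb P({\cal E}_i)\le C\exp(-c\,2^{i/(8d)})$. Moreover $\ell_{m_i}^{3\kappa}\le C(i^{3\kappa}+\ell_R^{3\kappa})$. With \eqref{crude},
\begin{align}
\|\e^{-V_M}\|_r&\le\e\sum_{i\ge0}\|\e^{-V_{m_i}}\|_{2r}\;\mathbb P({\cal E}_i)^{1/(2r)}\nonumber\\
&\le C_r\,\e^{t(C_r\ell_R^{3\kappa}-c|x|^\delta)}\sum_{i\ge0}\e^{C_ri^{3\kappa}-c_r2^{i/(8d)}}.\nonumber
\end{align}
The series converges, and $C_r\ell_R^{3\kappa}\le\frac c2|x|^\delta+C_r'$. This proves \eqref{E4}.

{\it Hypoelliptic Hamiltonians.} Assume \eqref{hypo}. Taking $|\gamma|=d$ shows that $H(x)\ge c|x|^{\varrho d}$ for large $|x|$. If $1+|\eta|\le\epsilon|\xi|^\varrho$ with $\epsilon$ small, Taylor's formula gives $|H(\xi+i\eta)-H(\xi)|\le C\epsilon H(\xi)$. For small enough $\epsilon$ this implies $\re[\beta H(\xi+i\eta)]\ge\frac12(\re\beta)H(\xi)$. In the opposite case $|\xi|\le C(1+|\eta|)^{1/\varrho}$, so both $|H(\xi+i\eta)|$ and $|\xi|$ are bounded by a power of $1+|\eta|$. Thus (A) holds with $\delta=\min\{\varrho,\frac12\}$.

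For (B) we use Theorems 26.2 and 26.3 of \cite{Shubin}. They apply to a real Weyl symbol that obeys \eqref{hypo} and lies between two positive powers of $|x|$ at infinity. The corresponding operator is essentially self-adjoint and has an orthonormal basis of Schwartz eigenfunctions.

\end{document}
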